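# A short proof of Garibaldi's theorem on trace forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi determined the characteristics in which a split almost simple algebraic group has a representation with nonzero, or nondegenerate, trace form. We give a short elementary proof, valid for every isogeny type and every field. One rounding argument replaces the case-by-case divisibility results for Dynkin indices. A second computes the trace form without lifting to characteristic zero. We also prove the companion theorem of Garibaldi and Premet on the Lie algebra $E_8$ without using the Kac–Weisfeiler conjecture.

## 1. Introduction

Let $G$ be a split almost simple algebraic group over a field $F$ of characteristic $p\ge 0$, and let $\mathfrak g=\operatorname{Lie}(G)$. All representations are finite-dimensional. The *trace form* of a representation $V$ is
$$\operatorname{Tr}_V(x,x')=\operatorname{tr}(x_V\,x'_V)\qquad(x,x'\in\mathfrak g),$$
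where $x_V$ is the operator by which $x$ acts on $V$.

**Theorem 1** (Garibaldi [Ga]).

1. *Some representation of $G$ has nondegenerate trace form if and only if $p$ is very good for $G$, that is, $p$ is not a prime in the middle column below.*
2. *Some representation of $G$ has nonzero trace form if and only if $p$ is not a prime in the last column.*

| $G$ | primes that are not very good | primes for which all trace forms vanish |
|---|---|---|
| $\mathrm{SL}_n/\mu_m$, $m$ odd | divisors of $n$ | divisors of $\gcd(m,n/m)$ |
| $\mathrm{SL}_n/\mu_m$, $m$ even | divisors of $n$ | divisors of $2\gcd(m,n/m)$ |
| $\mathrm{Sp}_{2r}$ | 2 | none |
| $\mathrm{PSp}_{2r}$; types $B_r$ ($r\ge3$), $D_r$ ($r\ge4$) | 2 | 2 |
| adjoint $E_6$; $G_2$ | 2, 3 | 2 |
| simply connected $E_6$; types $E_7$, $F_4$ | 2, 3 | 2, 3 |
| $E_8$ | 2, 3, 5 | 2, 3, 5 |

### Previous work

The only complete proof I know is the original one [Ga, §§1–7]. It computes $\operatorname{Tr}_V$ in terms of the Dynkin index of $V$, using Weyl modules over $\mathbb Z$ and the reduced Killing form of [GN]. It then studies two integer invariants of $G$, group by group. That step uses tables of Dynkin indices [LS], Merkurjev's calculations for the classical groups [Me], and an analysis of binary carries in multinomial coefficients. Part (1) is deduced from part (2) using the submodule structure of $\mathfrak g$.

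Parts of the theorem have other proofs. The "if" direction of (1) is classical up to isogeny [SS, I.5.3]. According to [Ga], Premet had an unpublished proof of the "only if" direction outside type $A$. That direction also follows from later work on reductive pairs and non-smooth centralizers ([BMRT, Cor. 2.13] and [He, Ex. 4.2, Rem. 4.3]). This route gives vanishing when $\mathfrak g$ is simple, but it does not give (2) in general.

For simply connected $G$, the gcd of the Dynkin indices is known to be the lcm of the comarks. See [KN, LS], and see [BK] for the connection with weighted projective spaces.

### What is new

The theorems are known; the contribution is the proofs.

- Lemma 1 shows, by one argument for all types and all isogeny classes, that torsion primes divide every Dynkin index. It replaces the use of [LS] and [Me].
- Lemma 2 obtains Garibaldi's formula for the trace form directly over $F$, from one commutator identity.
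- Two parity observations replace all the 2-adic calculations. A determinant replaces the submodule structure of $\mathfrak g$.
- Section 5 replaces Premet's appendix to [Ga] by one argument valid in every positive characteristic.

The proof of Theorem 1 uses only the textbook facts in Section 2. The classification enters only through root system data from Bourbaki's plates.

Two ingredients are borrowed. The sets of roots in Lemma 1 are those of Borel and de Siebenthal [BdS]; subsystems of maximal rank also underlie [He]. The use of Weyl orbits and of the adjoint representation to produce nonzero forms follows [Ga].

## 2. Notation and standard facts

Fix a split maximal torus $T$ of rank $r$. Let $X$ and $Y$ be its character and cocharacter lattices, $R$ the root system, and $W$ the Weyl group. Identify $E=X\otimes\mathbb R$ with its dual by the $W$-invariant inner product for which long roots have squared length $2$. If there is only one root length, all roots count as long. Then
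$$\alpha^\vee=c_\alpha\alpha,\qquad(\alpha^\vee,\alpha^\vee)=2c_\alpha,$$
where $c_\alpha=1$ for long roots, and $c_\alpha=c$, the ratio of squared root lengths, for short roots.

Let $Q$, $Q^\vee$ and $P$ be the root, coroot and weight lattices. Put
$$f=[P:Q],\qquad d=[P:X]=[Y:Q^\vee].$$
Thus $f$ is the determinant of the Cartan matrix, and $d$ divides $f$.

Let $\alpha_i$ be the simple roots, $\omega_i$ the fundamental weights, and $\theta$ the highest root. The *comarks* are the positive integers $a_i$ defined by $\theta=\theta^\vee=\sum a_i\alpha_i^\vee$. The plates of [Bo] give:

| | $A_{n-1}$ | $B_r$ ($r\ge3$) | $C_r$ ($r\ge2$) | $D_r$ ($r\ge4$) | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| values of $a_i$ | 1 | 1, 2 | 1 | 1, 2 | 1, 2 | 1–3 | 1–3 | 1–4 | 1–6 |
| $c$ | 1 | 2 | 2 | 1 | 3 | 2 | 1 | 1 | 1 |
| $f$ | $n$ | 2 | 2 | 4 | 1 | 1 | 3 | 2 | 1 |

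A *torsion prime* of $G$ is a prime dividing $d$ or some $a_i$. Comparing the two tables, and using $d\mid f$, we see that
$$p\text{ is very good}\iff p\text{ is not a torsion prime and }p\nmid cf.\tag{2.1}$$
This includes $p=0$, which is not a torsion prime and divides no nonzero integer.

We use two standard facts [Ja, II.1, II.2, II.5.8].

**(F1)** We have $\mathfrak g=\mathfrak t\oplus\bigoplus_{\alpha\in R}Fe_\alpha$ with $\mathfrak t=Y\otimes F$. For $y\in Y$, the element $h_y=y\otimes1$ acts on a weight space $V_\lambda$ by the scalar $(\lambda,y)$. Also $e_\alpha V_\lambda\subset V_{\lambda+\alpha}$, and the root vectors can be normalized so that $[e_\alpha,e_{-\alpha}]=h_{\alpha^\vee}$.

**(F2)** The multiset of weights of a representation is $W$-stable. Conversely, every finite $W$-stable multiset in $X$ is an integer linear combination of weight multisets of representations. (This follows by induction on the dominance order from the existence of the simple highest weight modules.)

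For a finite $W$-stable multiset $S\subset E$, put
$$N(S)=\frac1r\sum_{\lambda\in S}(\lambda,\lambda).$$
The operator $y\mapsto\sum_{\lambda\in S}(\lambda,y)\lambda$ is self-adjoint and commutes with $W$. Since $W$ acts irreducibly on $E$, this operator is a scalar. Taking its trace gives
$$\sum_{\lambda\in S}(\lambda,y)\,\lambda=N(S)\,y\qquad(y\in E).\tag{2.2}$$
When $S$ is the multiset of weights of $V$, we write $N_V=N(S)$. This is the *Dynkin index* of $V$. Sums over weights are always taken with multiplicity.

## 3. Three lemmas

**Lemma 1.** *For every representation $V$, the number $N_V$ is an integer divisible by every comark, and $N_VP\subset X$. In particular, every torsion prime divides $N_V$.*

*Proof.* Fix $i$ and put $y=\omega_i/a_i$. The set of roots
$$\Delta=\{\theta\}\cup\{\alpha_j:j\ne i\}$$
spans $E$. Since $(\theta,y)=1$ and $(\alpha_j,y)=0$ for $j\neq i$, we have $(\alpha,y)\in\mathbb Z$ for all $\alpha\in\Delta$.

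Sort the weights $\lambda$ of $V$ into classes according to the fractional part of $(\lambda,y)$. For $\alpha\in\Delta$, the reflection $\lambda\mapsto\lambda-(\lambda,\alpha^\vee)\alpha$ preserves each class. The sum of the weights in a class is therefore orthogonal to $\Delta$, and so it is zero. Consequently the fractional parts contribute nothing to (2.2), and
$$\frac{N_V}{a_i}\,\omega_i=\sum_\lambda(\lambda,y)\,\lambda=\sum_\lambda\big\lfloor(\lambda,y)\big\rfloor\,\lambda\ \in X.$$
Pairing with $\alpha_i^\vee$ gives $N_V/a_i\in\mathbb Z$. Multiplying by $a_i$ gives $N_V\omega_i\in X$. As $i$ was arbitrary, $N_V$ annihilates the group $P/X$ of order $d$. Hence every prime divisor of $d$ divides $N_V$. ∎

**Lemma 2.** *The subspace $\mathfrak t$ and the planes $Fe_\alpha+Fe_{-\alpha}$, for $\alpha>0$, are mutually orthogonal for $\operatorname{Tr}_V$, and each root vector is isotropic. Moreover, for $y,z\in Y$ and $\alpha\in R$,*
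$$\operatorname{Tr}_V(h_y,h_z)=\sum_\lambda(\lambda,y)(\lambda,z)=N_V\cdot(y,z),\qquad\operatorname{Tr}_V(e_\alpha,e_{-\alpha})=c_\alpha N_V.$$
*The right-hand sides are integers, read in $F$.*

*Proof.* An operator that shifts all weights by a nonzero element of $X$ has trace zero. This proves the first sentence. The first formula follows from (F1) and (2.2).

Let $u$ and $v$ be the operators of $e_\alpha$ and $e_{-\alpha}$ on $V$, and put $k_\lambda=(\lambda,\alpha^\vee)$. Let $D$ act on $V_\lambda$ by the integer $\lfloor k_\lambda/2\rfloor$. Since $u$ raises $k_\lambda$ by $2$, we have $[D,u]=u$. Hence
$$\operatorname{tr}(uv)=\operatorname{tr}([D,u]\,v)=\operatorname{tr}(D\,[u,v])=\sum_\lambda\lfloor k_\lambda/2\rfloor\,k_\lambda .$$
We evaluate the last sum in $\mathbb Z$. The reflection in $\alpha$ permutes the weights and changes the sign of $k_\lambda$. Since $\lfloor k/2\rfloor-\lfloor -k/2\rfloor=k$, the sum equals
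$$\sum_{k_\lambda>0}k_\lambda^2=\tfrac12\sum_\lambda k_\lambda^2=\tfrac12N_V\cdot(\alpha^\vee,\alpha^\vee)=c_\alpha N_V.\qquad∎$$

**Lemma 3.** *If $p$ is not a torsion prime, then $p\nmid N_V$ for some representation $V$.*

*Proof.* Take $S=W\omega_1$ in the classical types and $S=R$ in the exceptional types.

- In type $A_{n-1}$, the set $S$ has $n$ vectors of squared length $(n-1)/n$, so $N(S)=1$.
- In type $C_r$, it has $2r$ vectors of squared length $1/2$, so $N(S)=1$.
- In types $B_r$ and $D_r$, it has $2r$ vectors of squared length $1$, so $N(S)=2$.
- In types $G_2,F_4,E_6,E_7,E_8$, counting roots gives $N(S)=8,18,24,36,60$ respectively.

In each case every prime divisor of $N(S)$ is a comark. The dilated set $dS$ is $W$-stable and lies in $X$, and $p$ does not divide $N(dS)=d^2N(S)$. By (F2), $N(dS)$ is an integer linear combination of numbers $N_V$. So $p$ fails to divide one of them. ∎

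## 4. Proof of Theorem 1

### Part (1)

If $p$ is a torsion prime, then $p$ is not very good, and Lemmas 1 and 2 put $e_\theta$ in the radical of every trace form.

Suppose $p$ is not a torsion prime. Then $p\nmid d$, so the simple coroots give a basis of $\mathfrak t$. In this basis the Gram matrix of $\operatorname{Tr}_V$ on $\mathfrak t$ has entries $N_Vc_{\alpha_i}\cdot(\alpha_i,\alpha_j^\vee)$. Its determinant is $N_V^r\,f\prod_ic_{\alpha_i}$. Together with the values on the root vectors in Lemma 2, this shows that $\operatorname{Tr}_V$ is nondegenerate exactly when $p\nmid N_Vcf$.

By Lemma 3, such a $V$ exists exactly when $p\nmid cf$. Now apply (2.1).

### Part (2)

If $p$ is not a torsion prime, Lemmas 2 and 3 give a representation $V$ with $\operatorname{Tr}_V(e_\theta,e_{-\theta})=N_V\ne0$ in $F$.

Suppose $p$ is a torsion prime, and let $V$ be any representation. By Lemmas 1 and 2, $p\mid N_V$ and all root vectors lie in the radical of $\operatorname{Tr}_V$. So $\operatorname{Tr}_V$ vanishes if and only if the $\mathbb Z/p$-valued form
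$$B(y,z)=\sum_\lambda(\lambda,y)(\lambda,z)=N_V\cdot(y,z)\pmod p$$
vanishes on $Y$. For $z\in Y$, the number $(\alpha^\vee,z)=c_\alpha\cdot(\alpha,z)$ is an integer, so $B(\alpha^\vee,z)=0$. Thus $B$ descends to the group $Y/Q^\vee$, of order $d$. There are three cases.

**Case 1: $p\nmid d$.** A $\mathbb Z/p$-valued bilinear form on a group of order prime to $p$ is zero. So $B=0$.

**Case 2: $p\mid d$ and $p=2$.** The sum of all weights is $W$-invariant, hence zero. Therefore
$$B(y,y)\equiv\sum_\lambda(\lambda,y)^2\equiv\sum_\lambda(\lambda,y)=0\pmod2.$$
This gives $B=0$ if $Y/Q^\vee$ is cyclic. Otherwise $R$ has type $D_r$ with $r$ even, so $-1\in W$. Then $\lambda$ and $-\lambda$ contribute equally to $B$, and again $B=0$.

**Case 3: $p\mid d$ and $p$ is odd.** Since $d\mid f$, either $G$ is adjoint of type $E_6$ with $p=3$, or $G=\mathrm{SL}_n/\mu_m$ with $p\mid m=d$.

For adjoint $E_6$ we have $\omega_1\in Y$ and $(\omega_1,\omega_1)=4/3$. The adjoint representation has index $N(R)=24$. For it, $B(\omega_1,\omega_1)=32\not\equiv0\pmod 3$.

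For $\mathrm{SL}_n/\mu_m$ the group $P/X$ is cyclic of order $m$, so $m\mid N_V$ by Lemma 1. The group $Y/Q^\vee$ is generated by $y=(n/m)\omega_1$. Since $(\omega_1,\omega_1)=(n-1)/n$,
$$B(y,y)=\frac{N_V}{m}\cdot\frac nm\cdot(n-1)\pmod p.$$
If $p\mid n/m$, this is zero for every $V$. If $p\nmid n/m$, take the adjoint representation, of index $N(R)=2n$. Then $B(y,y)=2(n/m)^2(n-1)$, which is nonzero modulo $p$ because $p$ is odd and divides $n$.

We have proved the following.

> All trace forms of $G$ vanish if and only if $p$ is a torsion prime, with two exceptions: adjoint $E_6$ with $p=3$, and $\mathrm{SL}_n/\mu_m$ with $p$ odd, $p\mid m$ and $p\nmid n/m$. In both exceptions the Killing form is nonzero.

By the table in Section 2, the torsion primes are:

- the prime divisors of $m$ for $\mathrm{SL}_n/\mu_m$;
- none for $\mathrm{Sp}_{2r}$;
- $2$ for $\mathrm{PSp}_{2r}$ and for types $B_r$, $D_r$, $G_2$;
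- $2,3$ for types $F_4$, $E_6$, $E_7$;
- $2,3,5$ for $E_8$.

Removing the two exceptions gives the last column of the table in Theorem 1. ∎

## 5. All representations of the Lie algebra $E_8$

**Theorem 2** (Garibaldi and Premet [Ga]). *If $G$ has type $E_8$ and $p\in\{2,3,5\}$, then every representation of the Lie algebra $\mathfrak g$ has zero trace form.*

Beyond Theorem 1, the point is to handle simple modules that are not restricted. Block [Bl] did this for $p>3$. Premet's appendix to [Ga] treats $p>3$, $p=3$ and $p=2$ separately, and for $p=3$ it uses his proof of the Kac–Weisfeiler conjecture [Pr]. We keep his ideas of conjugating the $p$-character and summing over strings of weights. The change is to make all eight simple root vectors invertible at once, which removes the case distinction.

We use two further standard facts, over an algebraically closed field of characteristic $p>0$.

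- Each simple $\mathfrak g$-module has a *$p$-character* $\chi\in\mathfrak g^*$: for all $x\in\mathfrak g$, the element $x^p-x^{[p]}$ acts by the scalar $\chi(x)^p$. Root vectors satisfy $e_\alpha^{[p]}=0$.
- If $G$ is simply connected, each simple $\mathfrak g$-module with $\chi=0$ is the differential of a representation of $G$ (Curtis; see [Ja, II.3.15]).

*Proof of Theorem 2.* We may assume $F$ is algebraically closed. Trace forms add over composition factors, so it suffices to treat a simple module $M$. If its $p$-character $\chi$ is zero, Theorem 1 applies. Suppose $\chi\ne0$, and recall that $X=Q$ and $Y=Q^\vee$ in type $E_8$.

The span of the $G$-orbit of a root vector is an ideal of $\mathfrak g$. It contains every $e_\alpha$, because $W$ is transitive on $R$. So it contains every $h_{\alpha^\vee}$, and it equals $\mathfrak g$. Thus the eight regular functions $g\mapsto\chi(\operatorname{Ad}(g)e_{\alpha_i})$ are nonzero. As $G$ is irreducible, there is a point $g$ at which none of them vanishes. After conjugating $T$ and the root vectors by $g$, we have $\chi(e_{\alpha_i})\ne0$ for all $i$. Each $e_{\alpha_i}$ now acts invertibly on $M$, since its $p$-th power acts by a nonzero scalar.

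Decompose $M=\bigoplus_{\nu\in\mathfrak t^*}M_\nu$ into generalized eigenspaces for $\mathfrak t$. The images $\bar\alpha_i$ of the simple roots form a basis of $\mathfrak t^*=X\otimes F$, and $e_{\alpha_i}$ maps $M_\nu$ isomorphically onto $M_{\nu+\bar\alpha_i}$. So $\dim M_\nu$ is constant on each coset of $\bigoplus_i\mathbb F_p\bar\alpha_i\cong\mathbb F_p^8$.

For $h,h'\in\mathfrak t$ we have
$$\operatorname{Tr}_M(h,h')=\sum_\nu\dim M_\nu\cdot\nu(h)\,\nu(h').$$
On each coset, $\nu(h)\nu(h')$ is a polynomial of degree at most $2$ in eight coordinates ranging over $\mathbb F_p$. Every monomial omits some coordinate, so its sum over the coset is a multiple of $p$. Hence $\operatorname{Tr}_M(\mathfrak t,\mathfrak t)=0$.

Every root is $W$-conjugate to a simple root, so it is nonzero on $\mathfrak t$. Therefore $\mathfrak g=\mathfrak t+[\mathfrak t,\mathfrak g]$. Invariance of the form gives
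$$\operatorname{Tr}_M(\mathfrak t,[\mathfrak t,\mathfrak g])=\operatorname{Tr}_M([\mathfrak t,\mathfrak t],\mathfrak g)=0.$$
So the radical of $\operatorname{Tr}_M$ contains $\mathfrak t$. Being an ideal, it also contains $[\mathfrak t,\mathfrak g]$, and hence all of $\mathfrak g$. ∎

Garibaldi's corollary that $E_8$ has no quotient trace form in characteristic $5$ follows from Theorem 2 by the reduction given in [Ga], which we leave unchanged.
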